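# Turing stripes with weak advection: existence and sideband stability from one implicit function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence, zigzag and Eckhaus theorems of Yang, Rademacher and Siero for stripes near a Turing instability with weak advection. One implicit function produces the stripes and controls their linearisation, and no adjoint solution has to be expanded. The zigzag theorem becomes a corollary of the velocity formula, because the transverse curvature of the spectrum is given exactly by a derivative of the velocity. Some of the original formulas are false as printed. We prove corrected versions and give counterexamples to the printed ones.

## 1. Known results and what is new

Consider the two-component system
$$u_t=D\Delta u+Lu+\check\alpha Mu+\beta B(c)u_x+F(u),\qquad (x,y)\in\mathbb R^2. \tag{1}$$
Here $D=\operatorname{diag}(d_1,d_2)>0$, $B(c)=\operatorname{diag}(1+c,c)$, and $F(u)=Q[u,u]+K[u,u,u]$ with $Q,K$ symmetric and multilinear.

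Yang, Rademacher and Siero [YRS] expand the stripes that bifurcate from a Turing instability of (1) (their Theorem 3.1), the zigzag spectrum (Theorem 4.1) and the Eckhaus spectrum (Theorem 4.4). I know of no other proof of these theorems. Theirs first expands a Lyapunov–Schmidt reduction. It then expands the adjoint solution, using five further correction vectors, and estimates pairings of the two expansions term by term.

Lyapunov–Schmidt reduction is also the method of Mielke [M] for the Swift–Hohenberg equation and of [SZJV] for the Brusselator. Wheeler and Zumbrun [WZ1, WZ2] use it to prove existence and the full Eckhaus criterion for general convective systems. Their theorems are one-dimensional and are set in the Ginzburg–Landau scaling.

We prove all three theorems of [YRS], with no scaling relation between the parameters. There are three simplifications.

1. **One implicit function.** We divide by the amplitude and add an artificial growth rate as an unknown. The problem becomes regular, and the stripes are the zeros of that growth rate. The same invertible derivative shows that the translation eigenvalue is simple, which [YRS] use without proof.
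2. **No separate zigzag computation.** The matrix $B(c)$ is a linear combination of $D$ and $I$. This gives the exact identity (8), which reduces the zigzag theorem to differentiating the velocity.
3. **Eckhaus from the linear problem.** We split off the only singular factor exactly. By symmetry, the rest need only be evaluated at zero amplitude and zero advection.

Dividing by the amplitude is a classical device [CR]. Using the wavenumber derivative of the wave as the first Bloch corrector is standard [DSSS, YRS]. That curvature acts like an advective field is known for excitable media; see [HH] for scroll waves.

We use only two outside results. One is the analytic implicit function theorem. The other is that an algebraically simple isolated eigenvalue of an analytic family of closed operators with fixed domain continues analytically, together with an eigenvector [K, Ch. VII].

Section 5 compares our statements with the printed ones. It is not needed for the proofs.

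## 2. Statements

**Turing hypothesis.** There is $k>0$ such that, for $\xi\ge0$, all eigenvalues of $L-\xi^2D$ have negative real part, except for an algebraically simple eigenvalue $0$ at $\xi=k$.

Put $S_n=L-n^2k^2D$ and $\tau=\operatorname{tr}S_1<0$. Choose a real unit column $E$ and a real row $E^*$ with $S_1E=0$, $E^*S_1=0$ and $E^*E=1$. As in [YRS], assume $\lambda_M:=E^*ME\ne0$ and set $\alpha=\lambda_M\check\alpha$.

We have $S_1=\tau(I-EE^*)$, so $\det(S_1+qD)=q\tau E^*DE+q^2\det D$. This is nonnegative for small real $q$. Hence $E^*DE=0$, and in particular $d_1\neq d_2$. We may therefore write
$$B(c)=\theta D+(c-c_0)I,\qquad \theta=\frac1{d_1-d_2},\quad c_0=\theta d_2. \tag{2}$$

Let $\kappa=k+\tilde\kappa$ be the wavenumber, let $\mu=(\alpha,\beta,\tilde\kappa)$, and put $p=\kappa\theta\beta$. After rescaling space by $\kappa$, a *stripe* is a nonzero real $2\pi$-periodic solution of
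$$\mathcal LU+F(U)=\omega U',\qquad \mathcal L=\kappa^2D\partial_x^2+pD\partial_x+L+\check\alpha M,\qquad \omega=-\kappa\beta(c-c_0). \tag{3}$$
Its amplitude is $A=|E^*\hat U_1|$, where $\hat U_n$ is the $n$th Fourier coefficient.

Let $\lambda_\mu$ be the critical eigenvalue of $L+\check\alpha M-\kappa^2D+i\kappa\beta B(c)$. Its real part does not depend on $c$.

The linear constants are
$$h=-\frac{DE}\tau,\quad m=\frac{(\lambda_M-M)E}\tau,\quad a=\frac{\det D}\tau,\quad \chi=\frac{\operatorname{tr}D}\tau,\quad b=\frac{E^*(Mh+Dm)}{\lambda_M},$$
$$\rho_\kappa=4k^2a<0,\qquad \rho_\beta=-k^2\theta^2a>0.$$
If $M=I$, then $m=0$ and $b=0$. The nonlinear constants are
$$Q_0=-2S_0^{-1}Q[E,E],\qquad Q_2=-2S_2^{-1}Q[E,E],\qquad Z=-2S_2^{-1}(DQ_2+2Q[E,h]),$$
$$N_0=3K[E,E,E]+Q[E,2Q_0+Q_2],\qquad N_1=3K[E,E,h]+Q[h,2Q_0-Q_2]+Q[E,Z],$$
$$\rho=E^*N_0,\qquad \sigma=E^*(N_1-DN_0/\tau).$$
We measure remainders by
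$$\varepsilon=|\alpha|+\beta^2+\tilde\kappa^2+A^2,\qquad \delta=\varepsilon+|\tilde\kappa|.$$
Constants in $O(\cdot)$ are uniform near $(A,\mu)=0$. Those in $O_\mu(\cdot)$ may depend on the stripe.

**Theorem 1 (existence).** *There is a real analytic function $\eta(s,\mu)$ near $0$, with $\eta(0,\mu)=\operatorname{Re}\lambda_\mu$, such that the following holds. For small $\mu$, the stripes of small $L^2$ norm correspond one-to-one, up to translation, to the small solutions $A>0$ of*
$$0=\eta(A^2,\mu)=\alpha+\rho_\beta\beta^2+\rho_\kappa\tilde\kappa^2+\rho A^2+O(\delta\varepsilon). \tag{4}$$
*If $\rho\ne0$, this equation is equivalent to one of the form $\operatorname{Re}(r(\mu)\lambda_\mu)+\rho A^2+O(A^4)=0$, with $r$ analytic and $r(0)=1$. The velocity parameter and the profile are*
$$c=c_0+\theta\Big(\frac{\rho_\kappa}k\tilde\kappa-b\alpha+\chi\rho_\beta\beta^2-\sigma A^2\Big)+O(\delta^2), \tag{5}$$
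$$\begin{aligned}U={}&2A\operatorname{Re}\Big[\big(E+\check\alpha m+(ik\theta\beta-2k\tilde\kappa+\chi k^2\theta^2\beta^2)h\big)e^{ix}\Big]\\&+A^2\operatorname{Re}\big[(Q_2+ik\theta\beta Z)e^{2ix}\big]+A^2Q_0+O\big(A(A^2+\tilde\kappa^2+|\beta\tilde\kappa|+|\beta|^3)\big).\end{aligned}\tag{6}$$

At $\beta=0$ the parameter $c$ drops out of (1), and we define it by continuity. If $\rho\ne0$, then (4) determines $A^2=s(\mu)$, and hence $c=c(\mu)$, as analytic functions.

The Bloch operator of a stripe acts on $2\pi$-periodic functions by
$$\mathcal T(\gamma,\ell)=\kappa^2D\big((\partial_x+i\gamma)^2-\ell^2\big)+\kappa\beta B(c)(\partial_x+i\gamma)+L+\check\alpha M+F'(U).$$

**Theorem 2 (zigzag and Eckhaus).** *Let $\rho\ne0$. For each small stripe, $0$ is an algebraically simple eigenvalue of $\mathcal T(0,0)$. It continues as*
$$\lambda(\gamma,\ell)=\zeta\ell^2+i\lambda_1\gamma-\lambda_2\gamma^2+O_\mu(\ell^4+|\gamma|\ell^2+|\gamma|^3), \tag{7}$$
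*with real coefficients. These satisfy the exact identities*
$$\zeta=\kappa^2\theta^{-1}\,\partial_\beta\big(\beta(c(\mu)-c_0)\big),\qquad \lambda_1=-\kappa^2\beta\,\partial_\kappa c(\mu), \tag{8}$$
*and have the expansions*
$$\zeta=k\rho_\kappa\tilde\kappa+k^2\Big(\frac\sigma\rho-b\Big)\alpha+3k^2\rho_\beta\Big(\chi+\frac\sigma\rho\Big)\beta^2+O(\alpha^2+\tilde\kappa^2+\beta^4), \tag{9}$$
$$\lambda_1=-k\theta\rho_\kappa\beta+O(|\beta|\delta),\qquad \lambda_2=\frac{k^2\rho_\kappa}{\rho A^2}\big(\alpha+\rho_\beta\beta^2+3\rho_\kappa\tilde\kappa^2+O(\delta\varepsilon)\big). \tag{10}$$

The stability theorems of [YRS] assume $\rho<0$. Theorem 2 allows either sign.

## 3. Proof of Theorem 1

### The implicit function

All function spaces are $2\pi$-periodic. Let $v_0=2E\cos x$ and $W=\{w\in H^2:E^*\hat w_1=0\}$, and write $\mathcal L_0$ for $\mathcal L$ at $\mu=0$. For given $(A,\mu)$ we solve
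$$\mathcal Lv+AQ[v,v]+A^2K[v,v,v]=\eta v+\omega v' \tag{11}$$
for $v\in v_0+W$ and $\eta,\omega\in\mathbb R$.

At $(A,\mu)=0$, a solution is $(v_0,0,0)$. The derivative in the unknowns there is
$$W\times\mathbb R^2\to L^2,\qquad (w,\eta,\omega)\mapsto\mathcal L_0w-\eta v_0-\omega v_0'. \tag{12}$$
On a Fourier mode $n\ne\pm1$ it acts by $S_n$, whose inverse is $O((1+n^2)^{-1})$. On mode $1$ it gives $\tau\hat w_1-(\eta+i\omega)E$, which is a bijection onto $\mathbb C^2=\ker E^*\oplus\mathbb CE$. Mode $-1$ is the conjugate. So (12) is an isomorphism, and (11) has a locally unique solution, analytic in $(A,\mu)$.

Uniqueness gives two symmetries:
$$\begin{aligned}A\mapsto-A:&\quad (v(x),\eta,\omega)\mapsto(-v(x+\pi),\eta,\omega),\\ \beta\mapsto-\beta:&\quad (v(x),\eta,\omega)\mapsto(v(-x),\eta,-\omega).\end{aligned}\tag{13}$$
Thus $\eta$ and $\omega/p$ are power series in $\alpha$, $\tilde\kappa$, $\beta^2$ and $s=A^2$. If $\eta=0$ and $A>0$, then $U=Av$ is a stripe of amplitude $A$, with $c=c_0-\theta\omega/p$.

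### There are no other small stripes

Let $U$ be a stripe, and let $o(1)$ refer to $|\mu|+\|U\|_{L^2}\to0$. The inequality $\|U\|_\infty^2\le C\|U\|_{L^2}\|U\|_{H^2}$ gives $\|F(U)\|_{L^2}=o(1)\|U\|_{H^2}$. Hence
$$\|(\mathcal L_0-\omega\partial_x)U\|_{L^2}=o(1)\|U\|_{H^2}.$$
This forces $\omega=o(1)$. Indeed, for $\omega$ bounded away from $0$ we have $(S_n-in\omega)^{-1}=O((1+n^2)^{-1})$ uniformly. For large $n$ this follows from $D>0$, and for the remaining $n$ from the Turing hypothesis.

Translate $U$ so that $U=Av_0+w$ with $A\ge0$ and $w\in W$. Since (12) is an isomorphism,
$$\|w\|_{H^2}\le C\|\mathcal L_0U\|_{L^2}=o(1)(A+\|w\|_{H^2}).$$
So $A>0$ and $w/A=o(1)$. By local uniqueness, $(U/A,0,\omega)$ is the solution of (11) found above.

### Order $A^0$

At $A=0$, the solution is $v=2\operatorname{Re}(\mathbf e\,e^{ix})$ and $\eta+i\omega=f$, where
$$(S_1+\check\alpha M+qD)\mathbf e=f\mathbf e,\qquad E^*\mathbf e=1,\qquad q=k^2-\kappa^2+ip.$$
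By (2), $\lambda_\mu=f+i\kappa\beta(c-c_0)$, so $\eta(0,\mu)=\operatorname{Re}\lambda_\mu$. The eigenvalue equation gives
$$f=E^*(\check\alpha M+qD)\mathbf e,\qquad \tau(\mathbf e-E)=(f-\check\alpha M-qD)\mathbf e.$$
We have $E^*h=0$, and Cayley–Hamilton gives $Dh=aE+\tau\chi h$. Iterating from $\mathbf e=E$ yields power series in $(\alpha,q)$ with real coefficients:
$$\begin{aligned}\mathbf e&=E+\check\alpha m+(q-\chi q^2)h+O(\alpha^2+|\alpha q|+|q|^3),\\ f&=\alpha+b\alpha q+aq^2-a\chi q^3+O(\alpha^2+|\alpha q^2|+|q|^4).\end{aligned}\tag{14}$$
Let $\mathbf e^*$ be the left eigenvector with $\mathbf e^*\mathbf e=1$. At $\alpha=0$, the transposed computation gives $\mathbf e^*=E^*(I-qD/\tau)+O(|q|^2)$.

### Orders $A$ and $A^2$

By (13), the coefficient of $A$ in $v$ is $\pi$-periodic. Its forcing $Q[v,v]$ contains only the modes $0,\pm2$, so it has the form $z_0+\operatorname{Re}(z_2e^{2ix})$.

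Take $\alpha=\tilde\kappa=0$ and compute modulo $p^2$, so that $f=0$ and $\mathbf e=E+iph$. Modes $0$ and $2$ of (11) at order $A$ read
$$S_0z_0=-2Q[\mathbf e,\bar{\mathbf e}],\qquad (S_2+2ipD)z_2=-2Q[\mathbf e,\mathbf e].$$
Hence $z_0=Q_0$ and $z_2=Q_2+ipZ$. Applying $\mathbf e^*$ to mode $1$ at order $A^2$ gives
$$\begin{aligned}\eta_s+i\omega_s&=\mathbf e^*\big(3K[\mathbf e,\mathbf e,\bar{\mathbf e}]+2Q[\mathbf e,z_0]+Q[\bar{\mathbf e},z_2]\big)\\&=\mathbf e^*(N_0+ipN_1)=\rho+ip\sigma.\end{aligned}\tag{15}$$

### Conclusion

Equations (14) and (15) give the linear terms of $\eta$ and $\omega/p$ in $(\alpha,\tilde\kappa,\beta^2,s)$, and the $\tilde\kappa^2$ term of $\eta$. Every other monomial of $\eta$ is $O(\delta\varepsilon)$. The real parts give (4). The imaginary parts give
$$\omega/p=-\rho_\kappa\tilde\kappa/k+b\alpha-\chi\rho_\beta\beta^2+\sigma s+O(\delta^2),$$
which is (5). If $\rho\neq0$, multiply (4) by $r=\rho/\eta_s(0,\mu)$ to obtain the second form of the amplitude equation.

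For general $\mu$, the values found for $z_0$ and $z_2$ are correct up to $O(|\alpha|+|\tilde\kappa|+\beta^2)$. On stripes, (4) gives $\alpha=O(A^2+\beta^2+\tilde\kappa^2)$. Substituting these facts and (14) into
$$U=2A\operatorname{Re}(\mathbf e\,e^{ix})+A^2\big(z_0+\operatorname{Re}(z_2e^{2ix})\big)+O(A^3)$$
gives (6). ∎

## 4. Proof of Theorem 2

### The solvability functional

For now keep $A$ and $\mu$ independent. Put
$$T=\mathcal L+F'(Av)-\eta-\omega\partial_x,\qquad \phi=\partial_A(Av).$$
On stripes, $T=\mathcal T(0,0)$.

The derivative of (11) in its unknowns remains an isomorphism near the origin. So every $g\in L^2$ has a unique decomposition
$$g=Tw+\pi_1(g)v+\pi_2(g)v',\qquad w\in W. \tag{16}$$
Since $\eta_s$ is close to $\rho\ne0$, the functional
$$\psi=\pi_2-(\omega_s/\eta_s)\pi_1$$
is analytic in $(A,\mu)$, including at $A=0$. It satisfies $\psi(v')=1$.

Differentiating (11) in $x$, and $A$ times (11) in $A$, gives
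$$Tv'=0,\qquad T\phi=2s(\eta_sv+\omega_sv').$$
The map $g\mapsto E^*\hat g_1$ sends $\phi$ to $1$ and $v'$ to $i$, so $H^2=W\oplus\mathbb R\phi\oplus\mathbb Rv'$. The functional $\psi T$ vanishes on each summand. Hence $\psi T=0$.

For $A\ne0$, uniqueness in (16) shows that $\ker T=\mathbb Rv'$. Also $v'$ is not in the range of $T$, since $\psi(v')=1$. So $0$ is algebraically simple. It is isolated because $T$ has compact resolvent.

### The exact identities and the zigzag expansion

On stripes,
$$\mathcal T=T+i\gamma P+\kappa^2\big((i\gamma)^2-\ell^2\big)D,\qquad P=2\kappa^2D\partial_x+pD-\omega.$$
The eigenvalue is therefore a real power series in $i\gamma$ and $\ell^2$, which gives (7). Expand the eigenvalue equation with eigenvector $v'+i\gamma V_1+\cdots$ and apply $\psi$. This gives
$$\zeta=-\kappa^2\psi(Dv'),\qquad \lambda_1=\psi(Pv'),\qquad \lambda_2=\psi\big(\kappa^2Dv'+(P-\lambda_1)V_1\big). \tag{17}$$
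Here $TV_1=-(P-\lambda_1)v'$. Any solution $V_1$ may be used, since $\psi((P-\lambda_1)v')=0$.

Now differentiate (3) along the family of stripes $U(\mu)$, in $\beta$ and in $\kappa$:
$$T\,\partial_\beta U+\kappa\theta DU'+\kappa\,\partial_\beta\big(\beta(c-c_0)\big)U'=0,$$
$$T\,\kappa\partial_\kappa U+PU'+\kappa^2\beta(\partial_\kappa c)\,U'=0. \tag{18}$$
Applying $\psi$ and using (17) proves both identities in (8).

Eliminating $A^2$ from (5) by (4) gives
$$\frac{c(\mu)-c_0}\theta=\frac{\rho_\kappa}k\tilde\kappa+\Big(\frac\sigma\rho-b\Big)\alpha+\rho_\beta\Big(\chi+\frac\sigma\rho\Big)\beta^2+\cdots,$$
where the omitted terms have degree at least two in $(\alpha,\tilde\kappa,\beta^2)$. Inserting this power series into (8) proves (9) and the first formula in (10).

### The Eckhaus coefficient

By (18) we may take
$$V_1=\frac\kappa A\,\partial_\kappa U=\kappa v_\kappa+\frac{\kappa s_\kappa}{2s}\phi,$$
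where $v_\kappa$ is the derivative at fixed $A$. Thus
$$\lambda_2=G+\frac{\kappa s_\kappa}{2s}H,\qquad G=\psi\big(\kappa^2Dv'+\kappa(P-\lambda_1)v_\kappa\big),\quad H=\psi\big((P-\lambda_1)\phi\big).$$

Reading $\lambda_1$ as $\psi(Pv')$ makes $G$ and $H$ analytic functions of the independent variables $(A,\mu)$. They are even in $A$ and in $\beta$. Indeed, each symmetry in (13) conjugates the construction by the indicated map on functions. Under the second symmetry, $v'$, $P-\lambda_1$ and $\psi$ also change sign, and each term of $G$ and $H$ contains exactly two of these.

Up to $O(\varepsilon)$, we may therefore evaluate $G$ and $H$ at $A=\alpha=\beta=0$. There
$$\omega_s=\lambda_1=0,\qquad P=2\kappa^2D\partial_x,\qquad \phi=v=2\mathbf e\cos x,\qquad q=k^2-\kappa^2.$$
Applying $\mathbf e^*$ to mode $1$ of (16) shows that $\psi(g)=\operatorname{Im}(\mathbf e^*\hat g_1)$ there. The expansions of $\mathbf e$ and $\mathbf e^*$ give $\mathbf e^*D\mathbf e=2aq+O(q^2)$ and $\mathbf e^*D\mathbf e_\kappa=-2ka+O(|q|)$. With $\mathbf e,\mathbf e^*$ taken at $\alpha=\beta=0$, we obtain
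$$\begin{aligned}H&=2\kappa^2\mathbf e^*D\mathbf e+O(\varepsilon)=-2k\rho_\kappa\tilde\kappa+O(\varepsilon),\\ G&=\kappa^2\mathbf e^*D\mathbf e+2\kappa^3\mathbf e^*D\mathbf e_\kappa+O(\varepsilon)=-k^2\rho_\kappa+O(\delta).\end{aligned}$$
Finally, $s_\kappa=-\eta_\kappa/\eta_s=-2\rho_\kappa\tilde\kappa/\rho+O(\varepsilon)$. Hence
$$A^2\lambda_2=\frac{k^2\rho_\kappa}\rho\big(-\rho A^2+2\rho_\kappa\tilde\kappa^2\big)+O(\delta\varepsilon).$$
Substituting for $-\rho A^2$ from (4) proves (10). ∎

## 5. Comparison with the printed statements

### Notation

In [YRS], $\rho$ is called $\rho_{\rm nl}$. With $S_1$ inverted on $\ker E^*$, as in their proof, their correction vectors are
$$w_{A\check\alpha}=m,\qquad w_{A\beta}=k\theta h,\qquad w_{A\tilde\kappa}=-2kh,\qquad w_{A\beta\beta}=2\chi k^2\theta^2h.$$
By (14), the coefficients of $\check\alpha$, $\beta^2$ and $\tilde\kappa^2$ in $\lambda_\mu$ are $\lambda_M$, $\rho_\beta$ and $\rho_\kappa$. Those of $\alpha\tilde\kappa$, $i\alpha\beta$, $i\beta$ and $i\tilde\kappa\beta$ are
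$$\lambda_{M\tilde\kappa}=-2kb,\quad \lambda_{M\beta}=k\theta b,\quad \gamma_\beta=k(c-c_0),\quad \gamma_{\tilde\kappa\beta}=c-c_0-\theta\rho_\kappa.$$
These seven numbers equal the inner products listed in their Theorem 3.1, by (2) and the relations $E^*h=E^*m=0$ and $E^*Dh=a$. In particular, their $\lambda_\beta$ is $-c_0$, and their $\lambda_{\tilde\kappa\beta}-\lambda_\beta$ is $-\theta\rho_\kappa$.

Two qualifications concern the factor $r$. The listed coefficients belong to $\lambda_\mu$, and multiplication by $r$ can change the quadratic ones. Also, absorbing the $\mu$-dependence of the cubic coefficient into $r$ requires $\rho\neq0$ in general. Equation (4) itself holds for every $\rho$.

Our $O(A^4)$ improves their $O(A^3)$. Our Eckhaus remainder $O(\delta\varepsilon)$ implies their $O(|\mu|^2+A^2|\mu|+A^4)$. In both papers, the Taylor remainders in $\gamma$ and $\ell$ are taken at a fixed stripe.

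The remaining four differences are necessary corrections.

### (a) Velocity

The printed formula omits the $\beta^2$ and $A^2$ terms of (5). For $M=I$ and $\tilde\kappa=0$, it asserts $c=c_0+O(A^3)$. This fails as $A\to0$ at fixed small $\beta\ne0$, because $\theta\chi\rho_\beta$ is never zero.

### (b) Profile

The printed term $\beta^2w_{A\beta\beta}$ lacks the Taylor factor $\frac12$. The term containing $Z$ is also missing. It exceeds the printed remainder when $Z\ne0$, $\tilde\kappa=0$ and $A=|\beta|^{3/2}$. With these two changes, (6) shows that the printed remainder is valid.

### (c) Zigzag coefficients

The printed coefficients of $\alpha$ and $\beta^2$ are
$$k^2(\sigma'/\rho-b)\quad\text{and}\quad k^2\rho_\beta(5\chi+\sigma'/\rho),\qquad \sigma'=-2E^*Q[E,S_2^{-1}DQ_2].$$
The quantity $\sigma'$ is only one summand of $\sigma$. For a counterexample, take
$$D=\operatorname{diag}(1,\tfrac72),\qquad L=\begin{pmatrix}3&-1\\14&-\frac72\end{pmatrix},\qquad M=I,\qquad F(u)=(-u_1^3,0)^T.$$
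Then $k=1$, $\tau=-5$, $\rho=-\frac{21}{25}$ and $\sigma/\rho=\frac25$. At $\beta=\tilde\kappa=0$, the printed theorem gives $\zeta=0$, whereas (9) gives $\zeta=\frac25\alpha+O(\alpha^2)$.

This can be checked independently of (8) and (9). At $\beta=0$, the operator $\operatorname{diag}(14,-1)\,T$ is symmetric, and the second equation of (3) is linear. Let $g_n$ be the Fourier coefficients of the first component of $U$. First-order perturbation theory gives
$$\zeta=-\kappa^2\frac{\sum_{n\ge1}n^2g_n^2(14-\frac72R_n^2)}{\sum_{n\ge1}n^2g_n^2(14-R_n^2)},\qquad R_n=\frac{14}{\frac72(1+n^2\kappa^2)-\alpha}. \tag{19}$$
At $\kappa=1$, modes $1$ and $3$ of (3) give $3g_1^2\sim\frac57\alpha$ and $g_3\sim-\frac5{32}g_1^3$. Therefore
$$\zeta=\tfrac25\alpha+\big(\tfrac{23}{175}-\tfrac{15}{896}\big)\alpha^2+O(\alpha^3).$$
This confirms (9). It also shows that the printed remainder, which allows no $\alpha^2$ term when $M=I$, cannot be kept.

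The conclusion of [YRS] that stripes can bifurcate zigzag unstably remains true. Replace $F$ in this example by $(0,u_2^3)^T$, so that $\rho=-\frac{24}{25}$ and $\sigma/\rho=\frac75$. At onset with $\tilde\kappa=0$, formula (9) gives $\zeta=\frac1{10}\rho_\beta\beta^2+O(\beta^4)$, which is positive for small $\beta\ne0$.

### (d) The imaginary Eckhaus term

The printed remainder for $\lambda_1$ is $O(A^2)$. This would make $\lambda_1/\beta$ constant on the surface $A=0$. At $\beta=0$, identity (8) gives $\lambda_1/\beta=-\theta\kappa^2\partial_\kappa(\zeta/\kappa^2)$. For the counterexample in (c), the terms $n>1$ contribute $O(A^4)$ to (19). So at $A=\beta=0$,
$$\lambda_1/\beta=-\theta\rho_\kappa\big(1-\tfrac85\tilde\kappa+O(\tilde\kappa^2)\big),$$
which is not constant. The Eckhaus stability boundary is unaffected.
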